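\documentclass[12pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\E}{{\sf E}}
\renewcommand{\P}{{\sf P}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\wh}{\widehat}

\title{Guaranteed Payoffs without Independent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csóka constructed a budget-balanced dynamic mechanism in which truthfulness guarantees each agent an expected payoff whatever the others do, and these guarantees add up to the first-best welfare \cite{Cs21}. His theorem needs independent types that stay secret until they are reported. We drop both assumptions. For every finite setup, with arbitrary correlations, information leaks and externalities of hidden actions, we determine the largest possible total guarantee and attain it by a direct mechanism. We find the necessary and sufficient condition for this total to be first-best for every objective. When it fails, an explicit mechanism loses at most $R\sqrt{2L}$, where $R$ is the range of welfare and $L$ is the leaked information. The constant is optimal, while the original mechanism can lose an unbounded amount with $R=1$ and $L\to0$. Finally, in generic setups with large type spaces, first-best guarantees against coalitions of size $k$ exist for every objective if and only if $k$ is less than half the number of agents.
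\end{abstract}

\section{Introduction}

Arrow \cite{Ar} and d'Aspremont and Gérard-Varet \cite{AGV} showed that efficiency and budget balance are compatible with Bayesian incentives when types are independent, and Athey and Segal \cite{AS} extended this to dynamic problems. Building on \cite{CsE}, Csóka \cite{Cs21} obtained a much stronger conclusion: a truthful agent secures an expected payoff against all strategies of the others, and these guarantees sum to the first-best welfare. Then every Nash equilibrium is efficient and collusion is unprofitable. Safronov \cite{Sa} proved a static version.

The mechanism is now called the Guaranteed Utility Mechanism (GUM) \cite{CLRT}, and the solution concept is studied in \cite{CPR}. There are transfer-free \cite{CLRT}, prior-free \cite{Cs25} and risk-minimizing \cite{CV} variants. All of them assume that an agent's new chance events are independent of what the others know. The survey \cite{Cs26} remarks that the underlying idea tolerates limited departures from this assumption. For correlated types, efficient mechanisms are known under weaker solution concepts \cite{CM,ACG,CK,Liu}, which do not protect an agent from arbitrary behavior of the others.

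We determine what can be guaranteed without the assumption.
\begin{itemize}
\item Theorem~\ref{thm:main} gives the optimal total guarantee of every finite setup, and a direct mechanism that attains it. It can be first-best even when types are strongly correlated (Corollary~\ref{cor:shock}).
\item Theorem~\ref{thm:iff} gives the weakest assumption under which the conclusion of \cite{Cs21} holds for every objective.
\item Theorem~\ref{thm:leak} gives a sharp bound on the loss in terms of the leaked information.
\item Theorem~\ref{thm:majority} shows that an honest majority is exactly what generic correlated setups with large type spaces need for first-best guarantees.
\end{itemize}

Several tools are borrowed. The reduction to direct mechanisms follows Myerson \cite{My}. Duality between balanced transfers and deviations that cannot be attributed to anybody goes back to \cite{AGV}; the closest form we know is that of Rahman and Obara \cite{RO}, for unilateral deviations. Coalitions that simulate each other are a standard device in Byzantine computation \cite{ASNP}, and a one-half threshold appears for peer prediction in \cite{JF}. The exponential recursion in Section~\ref{sec:repair} comes from risk-sensitive and robust control \cite{HM,HS}, and it is related to the recursion for nonquasilinear payoffs sketched in \cite{Cs21}.

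\subsection{The setup and the Guaranteed Utility Mechanism}\label{sec:setup}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents, and there are $T$ rounds. All sets of types, decisions and messages are finite. In round $t$, the planner makes a public decision $x^0_t$ and each agent $i$ makes a private decision $x^i_t$. Nature draws a public type $\theta^0_t$ from a distribution $\mu^0$ that depends on the public decisions and types so far. Then each agent receives a payoff type $\theta^i_t$ and sends a report.

The {\bf record} of $i$ lists the public decisions and types, his own decisions and his own payoff types. We write $r^i_t$ for his record just before $\theta^i_t$ is drawn. His payoff is $F^i=v^i+y^i$, where the valuation $v^i$ is a function of his final record and the transfers satisfy $\sum_i y^i=0$. Welfare is $W=\sum_i v^i$.

In \cite{Cs21}, types are \emph{momentarily private}: $\theta^i_t$ has a known law $\nu^i(\cdot\mid r^i_t)$, even conditionally on the past and on everything the others know when they report.

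\begin{Def}[GUM]\label{def:gum}
The planner processes the reports of each round one by one, in a fixed order. Let $V$ be the maximal expected welfare given what has been processed, treating reports as true and recommendations as followed, and using the laws $\mu^0$ and $\nu^i$. She makes the public decisions and recommends the private ones so as to attain $V$. Let $\Delta^i_t$ be the change in $V$ caused by the report of $i$ in round $t$, and let $\Delta^0_t$ be the change caused by $\theta^0_t$. The transfers are
\begin{equation}\label{eq:y}
y^i=c^i+\sum_{t}\Big(\Delta^i_t+\frac1n\Delta^0_t\Big)-\wh v^i,
\end{equation}
where $\wh v^i$ is the valuation at the reported record, and the constants $c^i$ add up to the initial value of $V$.
\end{Def}

The transfers are balanced because the changes of $V$ telescope. Without public types, and for suitable $c^i$, formula \eqref{eq:y} is the net amount of the bilateral payments in \cite{Cs21}. A truthful agent gets $c^i+\sum_t(\Delta^i_t+\Delta^0_t/n)$, and momentary privacy gives each term of the sum mean zero.

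\begin{Note}\label{note:phi}
Any function $\Phi$ of the profile of final records can serve as welfare. Add a last round in which the planner only announces a profile $d$ of records, and put $v^i=\Phi(d)/n-K\cdot\one\{d^i\text{ is not the record of }i\}$, where $K>\max\Phi-\min\Phi$. The best announcement is the true profile, and it gives welfare $\Phi$. We call this the objective $\Phi$.
\end{Note}

\section{The Guaranteed Utility Mechanism is not robust to leaks}

\subsection{A small leak with a large effect}

\begin{Example}\label{ex:leak}
There are two agents, Blue and Red. In each of $T$ rounds, the payoff type of each agent is a pair $(a^i_t,b^i_t)$ of fair bits, all independent. Each agent also sees the other's $a_t$ through independent noise, correctly with probability $\frac12+\delta$. Let $s$ be the first $t<T$ with $b^{blue}_{t+1}=b^{red}_{t+1}=1$, and let $s=T$ if there is none. The objective is $\Phi=\one\{a^{blue}_s=a^{red}_s\}$.
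\end{Example}

By symmetry, suppose that GUM processes Blue first. Then truthfulness guarantees Blue exactly $c^{blue}$. Now let Red be truthful, and let Blue always report $b=0$ together with the opposite of his signal. In each round $t<T$ the planner assigns probability $1/4$ to $s=t$, so
\[
\Delta^{red}_t=\frac14\Big(\one\{\wh a^{blue}_t=a^{red}_t\}-\frac12\Big),\qquad \E\big(\Delta^{red}_t\big)=-\frac\delta4 .
\]
In round $T$ the mean is $-\delta$. So the guarantees of the truthful strategies fall short of the first best by at least $T\delta/4$.

Take $\delta=T^{-2/3}$. The signals of Blue carry at most $4T\delta^2\to0$ nats of information in total, and $\Phi$ lies in $[0,1]$. Still the loss $T^{1/3}/4$ tends to infinity. Blue keeps the mechanism on a path that it regards as very unlikely, and he exploits his small advantage in every round.

\subsection{A loss that no mechanism avoids}

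\begin{Example}\label{ex:bits}
Blue and Red each receive one fair bit. The bits agree with probability $\frac12+\delta$, where $0<\delta<\frac12$. The objective is $\Phi=\one\{\text{the bits agree}\}$.
\end{Example}

Take any mechanism and a strategy for each agent. Either agent can attack the other by running his own strategy on the flipped bit. The two attacks feed the strategies the same distribution of inputs, with agreement probability $\frac12-\delta$. So the two guarantees are bounded by the two payoffs in a single experiment, whose expected welfare is at most $\frac12-\delta$. This is $2\delta$ below the first best.

Theorem~\ref{thm:main} will show that a fake environment which can be staged against every agent is the only obstacle to guarantees.

\section{How to repair the mechanism}\label{sec:repair}

We make two changes to Definition~\ref{def:gum}. First, the processing order in round $t$ may depend on the reported records $\wh r^N_t$. Second, the planner evaluates the coming reports pessimistically.

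\begin{Def}[mechanism $M_\lambda$]
Fix $\lambda\ge0$ and reference laws $\nu^i(\cdot\mid r^i_t)$. Define $V$ by backward induction. At the end, it is the reported welfare. Before the decisions of a round, it is the maximum of the next values, and the planner chooses a maximizer. Before a public type, it is their $\mu^0$-average. Before the report of $i$ is processed, it is
\[
V=-\frac1\lambda\log\sum_{\theta}\nu^i(\theta\mid\wh r^i_t)\,e^{-\lambda V(\theta)},
\]
where $V(\theta)$ is the value after the report $\theta$. For $\lambda=0$ we take the $\nu^i$-average. The initial value is denoted by $V_\lambda$. The transfers are given by \eqref{eq:y}, with $\sum_ic^i=V_\lambda$.
\end{Def}

For $\lambda>0$, the $\nu^i$-average of $e^{-\lambda\Delta^i_t}$ is $1$. Thus an agent receives a premium whenever his report matters. We will see that this premium covers everything the others can extract from a leak, up to the leaked information divided by $\lambda$.

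\section{The general model and the results}

\subsection{The model}

Records and payoffs are as in Section~\ref{sec:setup}. Round $t$ has five steps.
\begin{enumerate}
\item The planner chooses $x^0_t$ and sends a private message to each agent.
\item The agents choose their $x^i_t$ simultaneously.
\item Nature draws $\theta^0_t$ from $\mu^0$.
\item Nature draws the {\bf observations} $\omega^i_t=(\theta^i_t,z^i_t)$ of all agents from a joint law $\mu(\cdot\mid\sigma_t)$. Here $z^i_t$ is a signal, and the {\bf situation} $\sigma_t$ lists all decisions and draws so far.
\item The agents send messages to the planner simultaneously.
\end{enumerate}
We assume nothing about $\mu$. In particular, the payoff type of an agent may depend on the types and hidden decisions of the others. A situation is \emph{reachable} if each of its draws has positive probability given what precedes it. The {\bf local history} $\ell^i_t$ consists of $r^i_t$ and the earlier signals of $i$.

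A mechanism consists of message sets, a randomized strategy of the planner and a balanced transfer rule. The first best $\Opt$ is the maximal expected welfare when all decisions are made with knowledge of the entire past.

We will sometimes fix Nature and vary the {\bf objective}. This means that we may add coordinates to the public decisions which Nature ignores, add a last round consisting of a public decision only, and choose any valuations.

\subsection{The equilibrium concept}

A \emph{strategy} of $i$ uses only his local history, his current observation, the messages he has sent and received, and private randomness. As in \cite{Cs21,Cs25}, we want guarantees that survive any revelation of the past. So an {\bf attack} against $i$ is a joint strategy of the others, with shared randomness and the following information. At step 2, an attacker knows all moves of the earlier rounds, $x^0_t$ and his own new message. At step 5, he knows all moves before step 4 and his {\bf view}, which is his own new observation.

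In the \emph{pooling version}, the attackers also share their new messages and observations, so the view of each is the list of all their new observations. The view of a set of attackers is the list of their views. Sections~\ref{sec:main}--\ref{sec:leak} apply to both versions.

\begin{Def}
A strategy of $i$ {\bf guarantees} $C^i$ if it gives $\E(F^i)\ge C^i$ under every attack. Let $G$ be the supremum of $\sum_iC^i$ over all mechanisms and strategies. We say that {\bf efficiency can be guaranteed} if some mechanism and strategies have $\sum_iC^i=\Opt$.
\end{Def}

In the latter case, the strategies form an efficient Nash equilibrium with guaranteed expected payoffs in the sense of \cite{Cs21}. In general, the argument given there shows that every Nash equilibrium has expected welfare at least $\sum_iC^i$, and that a coalition can gain at most $\Opt-\sum_iC^i$ by deviating from the guaranteeing strategies.

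\subsection{The optimal mechanism}\label{sec:main}

In a \emph{direct} mechanism, the planner recommends decisions and the agents report observations. An agent is \emph{truthful} if he obeys and reports honestly. The {\bf transcript} $\tau$ lists the public decisions, recommendations, public types and reports. It has the same format as a true history, so $v^i(\tau)$ and $W(\tau)$ are defined. If $i$ is truthful, then $v^i(\tau)$ is his true valuation.

A {\bf policy} $\pi$ is a randomized rule for choosing $\wh x_t=(x^0_t,\wh x^1_t,\dots,\wh x^n_t)$ given the transcript so far. A {\bf world} $q$ is such a rule for producing the public types and the reports. For a transcript or a prefix $\tau$, let $\pi(\tau)$ and $q(\tau)$ be the products of the respective conditional probabilities along $\tau$. Then $\tau$ has probability $\pi(\tau)q(\tau)$. We identify policies and worlds with these weight vectors. By Kuhn's theorem, mixing corresponds to taking convex combinations, and the policies form a polytope. Put
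\[
\Opt(q)=\max_\pi\sum_\tau\pi(\tau)q(\tau)W(\tau).
\]
Nature herself is a world, also denoted by $\mu$, and $\Opt(\mu)=\Opt$.

Every attack against a truthful agent $i$ produces a world. Its weight $q(\tau)$ is the probability of the public types and reports of $\tau$ when the planner issues the $\wh x_t$ of $\tau$. Let $Q^i$ be the set of these worlds. It is a polytope, because there are finitely many pure attacks. Let
\[
Q=Q^1\cap\dots\cap Q^n .
\]
This polytope contains $\mu$, and it does not depend on the valuations.

\begin{Theorem}\label{thm:main}
In every setup,
\[
G=\min_{q\in Q}\Opt(q),
\]
and $G$ is attained by the truthful strategies of a direct mechanism. In particular, efficiency can be guaranteed if and only if $\Opt(q)\ge\Opt(\mu)$ for every $q\in Q$.
\end{Theorem}

Attainment needs an argument, since the planner might seem to gain by testing the agents with bad decisions of vanishing probability. The next lemma rules this out: attacks that look alike up to some point can be continued so that they look alike forever.

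\begin{Lemma}\label{lem:decouple}
Take a set of prefixes of the form $\rho=(\tau_{t-1},\wh x_t)$, called exits, none of which extends another. Here $\tau_{t-1}$ covers $t-1$ full rounds, and $t$ may vary. Suppose that the worlds $q^i\in Q^i$ $(i\in N)$ agree on $\tau_{t-1}$ for every exit, and on every transcript without an exit. Then some $q\in Q$ has the same weights there.
\end{Lemma}

\begin{proof}
For each $i$, we modify an attack that produces $q^i$. Nothing changes until an exit $\rho$ occurs in some round $t$, and step 2 of that round is also unchanged. By step 5, all attackers know $\rho$. From round $t+1$ on, they choose their true decisions uniformly at random.

This fixes the law of the true history given $\rho$ and the later decisions $x^0_s,x^i_s$, whatever the attackers report from now on. For $s\ge t$, let $\kappa^i_\rho(\cdot\mid\ell^i_s)$ be the resulting conditional law of $\omega^i_s$ given $\ell^i_s$, chosen arbitrarily on null events.

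Having defined these laws for all agents, we specify the reports. In each round $s\ge t$, attacker $j$ draws his report from $\kappa^j_\rho(\cdot\mid\wh\ell^j_s)$ with fresh randomness, where $\wh\ell^j_s$ is his local history according to the transcript. The law $\mu^0$ depends only on public data. So a transcript that extends $\rho$ gets the weight
\[
q^i(\tau_{t-1})\prod_{s\ge t}\Big(\mu^0(\theta^0_s\mid\cdot)\prod_{j\in N}\kappa^j_\rho(\wh\omega^j_s\mid\wh\ell^j_s)\Big),
\]
in which the factors with $j=i$ come from the true observations of $i$. This weight does not depend on $i$. The weights named in the lemma are unchanged. Hence all the modified attacks produce the same world.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Take a mechanism, strategies $s^i$ with guarantees $C^i$, and $q\in Q$. Regard the planner together with all the $s^i$ as one machine. It outputs decisions, takes public types and observations as inputs, and finally outputs transfers. Its decisions follow a policy. Let the world $q$ supply the inputs, and let $U^i$ be the expectation of $v^i(\tau)+y^i$ in this experiment. Then $\sum_iU^i\le\Opt(q)$.

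Fix $i$ and an attack against him that produces $q$ in direct mechanisms. In the given mechanism, let each $j\ne i$ run $s^j$ on a fictitious local history. He treats the decision proposed by $s^j$ as his recommendation and makes the true decision that the attack prescribes. He then feeds $s^j$ the report that the attack prescribes. The true decisions and observations of $i$ stand for the recommendations and reports of $i$.

This is an admissible attack, because the attackers can reconstruct each other's fictitious pasts from the past moves and their shared randomness. It reproduces the experiment above, so $C^i\le U^i$. Summing over $i$ gives $G\le\Opt(q)$.

\emph{Lower bound.} Let $g=\min_{q\in Q}\Opt(q)$. By the minimax theorem, there is a policy $\pi$ with $\sum_\tau\pi(\tau)q(\tau)W(\tau)\ge g$ for all $q\in Q$. Let $P^i$ be the projection of $Q^i$ to the coordinates $\tau$ with $\pi(\tau)>0$.

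We claim that $\bigcap_iP^i$ is the projection of $Q$. Suppose that the worlds $q^i\in Q^i$ have a common projection. Let the exits be the minimal prefixes of $\pi$-weight zero. For an exit $(\tau_{t-1},\wh x_t)$ we have $\pi(\tau_{t-1})>0$, and $\pi(\tau_{t-1})q^i(\tau_{t-1})$ is the sum of $\pi(\tau)q^i(\tau)$ over the transcripts extending $\tau_{t-1}$. So $q^i(\tau_{t-1})$ does not depend on $i$, and Lemma~\ref{lem:decouple} gives the claim.

Put $f(\tau)=\pi(\tau)W(\tau)$. By the claim, the linear program
\[
\text{minimize }\langle f,p^1\rangle\quad\text{subject to}\quad p^i\in P^i\ \ (i\in N),\qquad p^i=p^1\ \ (i\ge2)
\]
is feasible and has value at least $g$. Let $f^2,\dots,f^n$ be optimal multipliers of the equality constraints, and let $f^1=f-\sum_{i\ge2}f^i$. By strong duality, the numbers $C^i=\min_{p\in P^i}\langle f^i,p\rangle$ add up to at least $g$.

Use the policy $\pi$ and the transfers
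\[
y^i(\tau)=\frac{f^i(\tau)}{\pi(\tau)}-v^i(\tau).
\]
Transcripts with $\pi(\tau)=0$ never occur, and on the others the transfers sum to zero. Under an attack that produces $q\in Q^i$, a truthful agent $i$ expects $\sum_{\pi(\tau)>0}q(\tau)f^i(\tau)\ge C^i$.
\end{proof}

The criterion can be checked without finding the transfers.

\begin{Corollary}[common shocks]\label{cor:shock}
Let $(\xi_t)$ be any exogenous process with finitely many real values, seen by all agents but not by the planner. Let $\theta^i_t=(\xi_t,e^i_t)$, where the private shocks $e^i_t$ are independent of each other and of $\xi$, and there are no signals. After each round of reports, the planner allocates $u\le n$ identical goods, at most one per agent. A good is worth $f^i_t(\xi_t,e^i_t)\ge0$ to agent $i$, where $f^i_t$ is nondecreasing in $\xi_t$, and values add up over time. Then efficiency can be guaranteed.
\end{Corollary}

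\begin{proof}
Take $q\in Q$, allocate the goods to the highest reported values, and fix a round. Since $q\in Q^i$, the report $(\wh\xi^i,\wh e^i)$ has the true law, and $\wh e^i$ is independent of $(\wh\xi^N,\wh e^{N-i})$. This holds for every $i$, so $\wh e^N$ has the true law and is independent of $\wh\xi^N$. Conditionally on $\wh e^N=e$, the expected welfare of the round is
\[
\int_0^\infty\E\min\Big(u,\sum_i\one_{B_i(c)}\Big)\,dc,\qquad B_i(c)=\{f^i(\wh\xi^i,e^i)>c\}.
\]
The integrand is at least the sum of the $u$ largest probabilities $\P(B_i(c))$, and these do not depend on $q$. In the world $\mu$ the events are nested, so equality holds. Hence $\Opt(q)\ge\Opt(\mu)$.
\end{proof}

\subsection{The weakest assumption on information}

Agent $i$ is {\bf exposed} to $S\subseteq N-i$ at the record $r^i_t$ if, in some reachable situation where he has this record, $\theta^i_t$ is not independent of the view of $S$.

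\begin{Def}
A setup is {\bf sequentially private} if the following hold.
\begin{enumerate}
\item[(a)] There are laws $\nu^i$ such that $\theta^i_t$ has law $\nu^i(\cdot\mid r^i_t)$ in every reachable situation.
\item[(b)] For every profile $r^N_t$ of records with a common public part, the agents can be ordered so that nobody is exposed to the set of his predecessors.
\end{enumerate}
\end{Def}

Momentary privacy requires that nobody is exposed at all, and sequential privacy is much weaker. For example, let the payoff types be independent, and let the agents see each other's current payoff types along the edges of a directed graph. Without pooling, (b) says that the graph is acyclic. With pooling, it says that at most one agent is seen.

For the converse we need a convention on what counts as a signal. In the \emph{reference experiment} of $i$, the public decisions and the decisions of $i$ are given, and the others decide uniformly at random. Let $\kappa^i(\cdot\mid\ell^i_t)$ be the conditional law of $\omega^i_t$ in this experiment. The signals are \emph{auxiliary} if the law of $\theta^i_t$ under $\kappa^i(\cdot\mid\ell^i_t)$ depends only on $r^i_t$. In words, whatever helps an agent forecast his own payoff type is counted as part of it. This follows from (a), and it can always be arranged by moving signals into the payoff types.

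\begin{Theorem}\label{thm:iff}
For a setup with auxiliary signals, the following are equivalent.
\begin{enumerate}
\item[(i)] It is sequentially private.
\item[(ii)] Efficiency can be guaranteed for every objective.
\end{enumerate}
If they hold, then $M_0$ with the orders from (b) guarantees efficiency.
\end{Theorem}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
This direction is the martingale argument of \cite{Cs21,Sa}. Let $i$ be truthful. Condition on the randomness of the attackers and on all moves before step 4 of round $t$. This determines the order. Condition further on the view of the predecessors of $i$, which determines their reports. The reported record of $i$ is his true one, so $\theta^i_t$ still has law $\nu^i(\cdot\mid r^i_t)$. Hence $\E(\Delta^i_t)=0$. Also $\E(\Delta^0_t)=0$, so $i$ is guaranteed $c^i$.

In every reachable situation, the chain rule along the order for the true records shows that $\theta^N_t$ has law $\prod_i\nu^i$. Therefore $\sum_ic^i=V_0=\Opt$.
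\end{proof}

The other direction is proved in Appendix~\ref{app:nec}.

\subsection{The price of a leak}\label{sec:leak}

Now take any setup, any reference laws $\nu^i$, and the order $1,\dots,n$. Write $\KL$ for relative entropy, and let
\[
I^i(\sigma_t)=\E\Big[\KL\Big(\text{law of $\theta^i_t$ given $\sigma_t$ and the view of }\{1,\dots,i-1\}\ \Big\|\ \nu^i(\cdot\mid r^i_t)\Big)\ \Big|\ \sigma_t\Big].
\]
If $\nu^i$ is the true marginal law, this is the mutual information between $\theta^i_t$ and the view of the predecessors. Let $L^i$ be the maximum of $\E\sum_tI^i(\sigma_t)$ over all policies in the world $\mu$, and let $L=\sum_iL^i$.

Let $R$ be the difference between the largest and the smallest value of $W$. If the last round consists of a public decision only, we count only the transcripts in which that decision maximizes $W$.

\begin{Theorem}\label{thm:leak}
Let $R>0$, $0<L<\infty$ and $\lambda=\sqrt{8L}/R$. In $M_\lambda$, truthfulness guarantees $c^i-L^i/\lambda$ to agent $i$, and these guarantees add up to at least
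\[
\Opt-R\sqrt{2L}.
\]
The constant $\sqrt2$ cannot be lowered, even if all mechanisms are allowed.
\end{Theorem}

\begin{proof}
The Gibbs variational inequality states that $\E_p(f)\le\KL(p\|\nu)+\log\E_\nu(e^f)$. Condition as in the previous proof and apply it to $f=-\lambda\Delta^i_t$. This gives $\E(\Delta^i_t)\ge-\E\big(I^i(\sigma_t)\big)/\lambda$. Under any attack, the true history is distributed as under some policy in the world $\mu$. So $i$ is guaranteed $c^i-L^i/\lambda$, and the total is $V_\lambda-L/\lambda$.

Let $\nu$ be the world that draws the public types from $\mu^0$, the payoff types from $\prod_i\nu^i$, and the signals from their conditional law under $\mu$ given the payoff types (arbitrary on null events). Signals are useless in this world, so $\Opt(\nu)=V_0$. Run the policy of $M_0$ in it. Backward induction, with Jensen's inequality at the public types, gives $e^{-\lambda V_\lambda}\le\E(e^{-\lambda W})$. By Hoeffding's lemma,
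\[
V_\lambda\ge V_0-\lambda R^2/8 .
\]

Next, let $\pi$ be optimal for $\mu$. If the last round consists of a public decision only, let $\pi$ choose it optimally after every prefix. The view of the predecessors contains their payoff types. So the chain rule and the convexity of relative entropy give $\KL(\pi\mu\,\|\,\pi\nu)\le L$. By Pinsker's inequality,
\[
\Opt\le V_0+R\sqrt{L/2}.
\]
The total loss is therefore at most $\lambda R^2/8+L/\lambda+R\sqrt{L/2}=R\sqrt{2L}$.

In Example~\ref{ex:bits} with uniform reference laws, $R=1$ and $L=2\delta^2+O(\delta^4)$. The world with one bit flipped belongs to $Q$. Hence $\Opt-G\ge2\delta=(1-o(1))R\sqrt{2L}$ as $\delta\to0$.
\end{proof}

\begin{Note}
The mechanism $M_\lambda$ needs no description of the correlations or the leaks. An upper bound on $L$ is enough to choose $\lambda$. In Example~\ref{ex:leak} with $\delta=T^{-2/3}$, it loses at most $\sqrt8\,T^{-1/6}$, while GUM loses at least $T^{1/3}/4$.
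\end{Note}

\subsection{Guarantees with an honest majority}

A generic setup is not sequentially private, so we ask how many attackers it can withstand. A strategy profile gives {\bf $k$-guarantees} $C^i$ if, whenever a coalition of at most $k$ agents attacks with pooling and the others follow the profile, each agent $i$ outside the coalition expects at least $C^i$. If $\sum_iC^i=\Opt$, then no such coalition can gain, and it cannot hurt any outsider.

\begin{Theorem}\label{thm:majority}
Fix $1\le k<n$, the number of rounds, the decision sets and $\mu^0$. Let each observation range over a set of $m$ elements, with at least two payoff types.
\begin{enumerate}
\item[(i)] Let $2k<n$, and let $m$ be large enough in terms of $n$ and the sizes of the private decision sets. For Lebesgue-almost every $\mu$ and for every objective, the truthful strategies of a direct mechanism give $k$-guarantees adding up to $\Opt$.
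\item[(ii)] Let $2k\ge n$. For Lebesgue-almost every $\mu$, there is an objective for which no mechanism gives $k$-guarantees adding up to $\Opt$.
\end{enumerate}
\end{Theorem}

The proof is in Appendix~\ref{app:majority}. As in \cite{CM}, the mechanism in (i) uses the exact law $\mu$, and its transfers may be large.

\begin{thebibliography}{99}\small
\bibitem{ASNP} H.~K.~P. Anilkumar, N. Sangwan, V. Narayanan, V.~M. Prabhakaran. Byzantine distributed function computation. arXiv:2503.01522, 2025.
\bibitem{Ar} K.~J. Arrow. The property rights doctrine and demand revelation under incomplete information. In \emph{Economics and Human Welfare}, Academic Press, 1979.
\bibitem{ACG} C. d'Aspremont, J. Crémer, L.-A. Gérard-Varet. Balanced Bayesian mechanisms. \emph{J. Econ. Theory} 115, 2004.
\bibitem{AGV} C. d'Aspremont, L.-A. Gérard-Varet. Incentives and incomplete information. \emph{J. Public Econ.} 11, 1979.
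\bibitem{AS} S. Athey, I. Segal. An efficient dynamic mechanism. \emph{Econometrica} 81, 2013.
\bibitem{CK} Y.-K. Che, J. Kim. Robustly collusion-proof implementation. \emph{Econometrica} 74, 2006.
\bibitem{CM} J. Crémer, R.~P. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica} 56, 1988.
\bibitem{CsE} E. Csóka. Efficient teamwork. arXiv:cs/0602009.
\bibitem{Cs21} E. Csóka. A robust efficient dynamic mechanism. arXiv:2110.15219, 2021.
\bibitem{Cs25} E. Csóka. Prior-free collusion-proof dynamic mechanisms. arXiv:2511.15727, 2025.
\bibitem{Cs26} E. Csóka. From the social choice problem to a collusion-proof tendering mechanism for dynamic stochastic projects. arXiv:2608.28722, 2026.
\bibitem{CLRT} E. Csóka, H. Liu, A. Rodivilov, A. Teytelboym. A collusion-proof dynamic mechanism. Working paper, 2024.
\bibitem{CPR} E. Csóka, A. Pongrácz, A. Rodivilov. Guaranteed utility equilibrium. Working paper, 2025.
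\bibitem{CV} E. Csóka, M. Viczián. Risk-minimizing GUE-implementations of truthful reporting in a dynamic social choice problem. arXiv:2610.10456, 2026.
\bibitem{HS} L.~P. Hansen, T.~J. Sargent. Robust control and model uncertainty. \emph{Amer. Econ. Rev.} 91, 2001.
\bibitem{HM} R.~A. Howard, J.~E. Matheson. Risk-sensitive Markov decision processes. \emph{Management Sci.} 18, 1972.
\bibitem{JF} R. Jurca, B. Faltings. Mechanisms for making crowds truthful. \emph{J. Artif. Intell. Res.} 34, 2009.
\bibitem{Liu} H. Liu. Efficient dynamic mechanisms in environments with interdependent valuations: the role of contingent transfers. \emph{Theoretical Econ.} 13, 2018.
\bibitem{My} R.~B. Myerson. Multistage games with communication. \emph{Econometrica} 54, 1986.
\bibitem{RO} D. Rahman, I. Obara. Mediated partnerships. \emph{Econometrica} 78, 2010.
\bibitem{Sa} M. Safronov. Coalition-proof full efficient implementation. \emph{J. Econ. Theory} 177, 2018.
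\end{thebibliography}

\newpage
\begin{center}{\huge Appendix}\end{center}
\appendix

\section{Why sequential privacy is necessary}\label{app:nec}

We prove (ii)$\Rightarrow$(i) in Theorem~\ref{thm:iff}. By Theorem~\ref{thm:main}, (ii) means that $\Opt(q)\ge\Opt(\mu)$ for every $q\in Q$ and every objective. A world in $Q$ remains in $Q$ when an objective adds public decisions, because the attackers can ignore them.

In the \emph{independent attack}, the attackers decide uniformly at random, and each attacker $j$ draws his reports from $\kappa^j(\cdot\mid\wh\ell^j_t)$. As in Lemma~\ref{lem:decouple}, it produces the world
\[
q^\times(\tau)=\prod_t\Big(\mu^0(\theta^0_t\mid\cdot)\prod_{j\in N}\kappa^j(\wh\omega^j_t\mid\wh\ell^j_t)\Big)
\]
against every agent. So $q^\times\in Q$. Let $\nu^j(\cdot\mid r^j_t)$ be the law of $\theta^j_t$ under $\kappa^j$, which is well defined because the signals are auxiliary.

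\subsection{The payoff types must be independent}\label{app:indep}

We show that $\theta^N_t$ has law $\prod_j\nu^j(\cdot\mid r^j_t)$ in every reachable situation. This implies (a).

Otherwise there are a reachable situation $\sigma$ in some round $t$, with records $r^N$, and a profile $\theta_*^N$ such that
\[
\P(\theta^N_t=\theta^N_*\mid\sigma)>c,\qquad\text{where } c=\prod_j\nu^j(\theta^j_*\mid r^j).
\]
Add a public decision $b\in\{0,1\}$ to round $t$, and take the objective
\[
\Phi=b\cdot\one\{r^N_t=r^N\}\cdot\big(\one\{\theta^N_t=\theta^N_*\}-c\big),
\]
where the records are compared without $b$. In the world $q^\times$, every policy gives $\E(\Phi)=0$. In the world $\mu$, make the decisions listed in $\sigma$, and choose $b=1$ exactly when the first $t-1$ rounds agree with $\sigma$. This gives $\E(\Phi)>0$, a contradiction.

\subsection{The agents cannot be exposed in a cycle}

Suppose that (b) fails at the records $r^N$ of round $t$. Then there is a nonempty set $A$ in which every $i$ is exposed to $A-i$, since otherwise we could build the order from its last element backwards. Nobody is exposed to the empty set, so $|A|\ge2$.

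For each $i\in A$, choose a reachable situation $\sigma^i$ in which his record is $r^i$, and a value $w^i$ of the view of $A-i$, such that seeing $w^i$ is not independent of $\theta^i_t$ in $\sigma^i$. Let $E_i$ be the event that $\sigma_t=\sigma^i$ and $A-i$ sees $w^i$. In the reference experiment of $i$, put
\[
\beta_i(\ell)=\P(E_i\mid\ell^i_t=\ell),\qquad g_i(\ell,\omega)=\P(E_i\mid\ell^i_t=\ell,\ \omega^i_t=\omega)-\beta_i(\ell),
\]
with value $0$ on null events. Then $|g_i|\le1$, and $g_i(\ell,\cdot)$ has mean zero under $\kappa^i(\cdot\mid\ell)$.

We claim that some $q\in Q$ satisfies
\begin{equation}\label{eq:tilt}
q(\tau_t)=q^\times(\tau_t)\Big(1+\frac12\prod_{j\in A}g_j(\wh\ell^j_t,\wh\omega^j_t)\Big)
\end{equation}
for all prefixes $\tau_t$ of $t$ rounds. By Lemma~\ref{lem:decouple}, with exits at the start of round $t+1$ if there is one, it suffices to produce these weights against each agent $i$. We change the independent attack only in the reports of round $t$.

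If $i\notin A$, the members of $A$ draw their reports from the tilted joint law by shared randomness.

If $i\in A$, the attackers draw signs $\eps_j$ $(j\in A-i)$ uniformly subject to $\prod_j\eps_j=1$, and they toss a fair coin. On heads, let $b_j$ be the indicator that $\sigma_t=\sigma^i$ and the view of $j$ agrees with $w^i$. On tails, let $b_j=-\beta_i(\ell^i_t)$ for one fixed $j$, and $b_j=1$ for the others. Each $j\in A-i$ knows $b_j$, and he reports according to the probability distribution $(1+\eps_jb_jg_j)\kappa^j$.

The product of a nonempty proper subset of the signs has mean zero. So, after averaging over the signs and the coin, the probability of the reports is multiplied by
\[
1+\frac12\big(\one_{E_i}-\beta_i(\ell^i_t)\big)\prod_{j\in A-i}g_j .
\]
The true history follows the reference experiment of $i$, and given the public data it is independent of the earlier reports of the attackers. Conditioning on $(\ell^i_t,\omega^i_t)$ therefore turns $\one_{E_i}-\beta_i$ into $g_i$. This proves \eqref{eq:tilt}.

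Let $\ell^j_*$ be the local history of $j$ in $\sigma^j$. The function $g_j(\ell,\cdot)$ vanishes unless $\ell=\ell^j_*$. By (a), $\theta^j_t$ is independent of $\sigma_t$ given $\ell^j_t$. Hence
\[
\E\big(g_j\mid\ell^j_*,\ \theta^j_t=\theta\big)=\P(\sigma^j\mid\ell^j_*)\,\big(\P(w^j\mid\sigma^j,\theta)-\P(w^j\mid\sigma^j)\big).
\]
This function of $\theta$ has mean zero and is not identically zero on the support of $\nu^j(\cdot\mid r^j)$. So it takes both signs there. Choose $\theta^j_*$ $(j\in A)$ in these supports so that the product of the values is negative, and take the objective
\[
\Phi=\one\{r^j_t=r^j\text{ and }\theta^j_t=\theta^j_*\text{ for all }j\in A\}.
\]

In any world, it is enough to consider policies that make the decisions listed in the records $r^j$, $j\in A$, because departing from them gives $\Phi=0$. By Appendix~\ref{app:indep}, every such policy has $\E(\Phi)=\Opt(\mu)$ both in $\mu$ and in $q^\times$. In $q^\times$ it reaches $(\ell^j_*)_{j\in A}$ with positive probability, so $\E\big(\Phi\prod_{j\in A}g_j\big)<0$ there. Now \eqref{eq:tilt} gives $\Opt(q)<\Opt(\mu)$, a contradiction. \qed

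\section{Proof of Theorem~\ref{thm:majority}}\label{app:majority}

\subsection{The deviations of a minority can be identified}

A matrix on $(\R^m)^{\otimes n}$ is \emph{$k$-local} if it is a sum of matrices $H_S\otimes I$, where $H_S$ acts on the coordinates in $S$ and $|S|\le k$. Misreporting by at most $k$ agents acts on the law of the observations by such a matrix.

\begin{Lemma}\label{lem:local}
Let $2k<n$, let $X$ be a finite set, and let $m$ be large enough in terms of $n$ and $|X|$. For almost every family $(p_a)_{a\in X}$ of probability distributions on $\{1,\dots,m\}^n$, the map $(H_a)_{a\in X}\mapsto\sum_aH_ap_a$ is injective on families of $k$-local matrices.
\end{Lemma}

\begin{proof}
Injectivity means that some maximal minor is nonzero. These minors are polynomials in the $p_a$, and injectivity is unaffected by rescaling any $p_a$. So it suffices to find one family of real vectors $p_a$ for which the map is injective. Constants in $O(\cdot)$ depend only on $n$ and $|X|$.

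Call the vectors $e_c$ and $e_c-e_{c+1}$ of $\R^m$ \emph{letters}, and the vectors $e_c$ and $e_c+e_{c+1}$ \emph{tests}. If $\alpha^\top M\beta=0$ for every orthogonal pair of a test $\alpha$ and a letter $\beta$, then $M$ is diagonal with equal diagonal entries. Thus these functionals vanish on $I$ and separate the traceless matrices.

Write a nonzero $k$-local matrix as $H=\sum_{|S|\le k}H_S\otimes I$, with $H_S$ in the tensor product of the spaces of traceless matrices. Take a maximal $S_0$ with $H_{S_0}\ne0$. Choose orthogonal pairs $(\alpha_j,\beta_j)$, $j\in S_0$, whose product functional is nonzero on $H_{S_0}$. They annihilate every term with $S\not\supseteq S_0$. Extend $S_0$ to a set $S$ of size $k$, with $\alpha_j=\beta_j=e_1$ at the new coordinates, and put $\alpha=\bigotimes_{j\in S}\alpha_j$ and $\beta=\bigotimes_{j\in S}\beta_j$. Then
\begin{equation}\label{eq:test}
(\alpha\otimes e_u)^\top H(\beta\otimes e_u)\ne0\qquad\text{for every }u\in\{1,\dots,m\}^{N-S}.
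\end{equation}

A \emph{word} is a tensor product of $n$ letters. It \emph{clashes} with a product of $n$ tests if they are orthogonal in at most $k$ coordinates. If they do not clash, every $k$-local matrix pairs them to zero. If they clash, they are non-orthogonal in at least $n-k\ge k+1$ coordinates.

Let $h=2k+1$, and fix $h$ disjoint blocks of size $\lfloor m/h\rfloor$ in $\{1,\dots,m\}$. A \emph{group} is a triple $(a,S,\beta)$, where $a\in X$, $|S|=k$ and $\beta$ is a product of letters on $S$. For each group and each $l\le h$, independently choose $u_l\in\{1,\dots,m\}^{N-S}$ with independent uniform coordinates in block $l$. Let $p_a$ be the sum of the words $\beta\otimes e_{u_l}$ over all $l$ and all groups with first entry $a$.

We show that the following holds with positive probability: for every group and every product $\alpha$ of tests on $S$, there is an $l$ such that $\alpha\otimes e_{u_l}$ clashes with no chosen word other than this copy of $\beta\otimes e_{u_l}$. This proves the lemma. Indeed, if $H_a\ne0$, take $S,\alpha,\beta$ from \eqref{eq:test}. Then $\alpha\otimes e_{u_l}$ has a nonzero inner product with $\sum_{a'}H_{a'}p_{a'}$.

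Fix a group and $\alpha$. The other words of this group cause no clash, because the blocks are disjoint. For a word $w$ of another group, let
\[
Y_w=\sum_{J\subseteq N,\ |J|=k+1}m^{1-|J\setminus S|}\cdot\one\{w_j\not\perp\alpha_j\text{ for all }j\in J\cap S\},\qquad Y=\sum_wY_w .
\]
A letter is non-orthogonal to at most two basis vectors. So, given the other groups, each $l$ fails with probability $O(Y/m)$, and these failures are independent.

The $Y_w$ are independent, and they are $O(1)$ because $J\setminus S\ne\emptyset$. There are $O(m^k)$ words. A test is non-orthogonal to at most four letters, so the expected number of words that meet the condition for a given $J$ is $O(m^{k-|J\cap S|})$. Therefore $\E(Y)=O(1)$. It follows that $\E(e^Y)\le\prod_w\big(1+O(\E Y_w)\big)=O(1)$, and hence $\E(Y^h)=O(1)$.

So all $h$ choices fail with probability $O(m^{-2k-1})$. There are $O(m^{2k})$ pairs of a group and an $\alpha$, and a union bound finishes the proof.
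\end{proof}

\subsection{The mechanism for $2k<n$}

Fix a round $t$ and all of $\sigma_t$ except the profile $a$ of private decisions in that round. Let $p_a$ be the law of $\omega^N_t$. For almost every $\mu$, the conclusion of Lemma~\ref{lem:local} holds for all these finitely many families.

Given recommendations $\wh x^N$ and an agent $j$, injectivity provides a function $f^j$ of the report profile such that
\[
\Big\langle f^j,\sum_aH_ap_a\Big\rangle=\sum_{a,\omega,\wh\omega}H_a(\wh\omega,\omega)\,p_a(\omega)\,\one\{(a^j,\omega^j)\ne(\wh x^j,\wh\omega^j)\}
\]
for all families of $k$-local matrices, since the right side is linear in $(H_a)$. Let $f^j_t$ be this function for the situation shown by the transcript, evaluated at the reports of round $t$.

Say that an agent \emph{deviates} if he disobeys or misreports. Suppose that at most $k$ agents attack, and condition on a past in which nobody deviated before round $t$. Then $\E(f^j_t)$ is the probability that $j$ deviates in round $t$.

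Use a first-best policy, let $C^i$ be the expected valuation of $i$ under truthful play, and take the balanced transfers
\[
y^i=\sum_tK_t\sum_{j\in N}(f^j_t-f^i_t).
\]
Here the $K_t$ are defined as follows. Let $B$ bound all the sums $|\sum_j(f^j_t-f^i_t)|$ and the ranges of all the $v^i$. Going backwards, put $K_s=B\big(1+\sum_{t>s}K_t\big)$.

Let $i$ be outside the coalition, and let $d_t$ be the probability that the first deviation occurs in round $t$. Coupling with truthful play until that moment gives $\E(v^i)\ge C^i-B\sum_td_t$. The expected transfer to $i$ for round $t$ is at least $K_td_t-K_tB\sum_{s<t}d_s$. Hence
\[
\E(F^i)\ge C^i+\sum_sd_s\Big(K_s-B-B\sum_{t>s}K_t\Big)=C^i .
\]
Since $\sum_iC^i=\Opt$, this proves (i).

\subsection{The impossibility for $2k\ge n$}

Split $N$ into two nonempty sets of size at most $k$, and regard each set as a single agent. The $k$-guarantees of its members add up to a guarantee in this two-agent setup.

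Fix a reachable situation $\sigma$ of round 1. For almost every $\mu$, the payoff types of the two sets are dependent in $\sigma$. They are independent in the world $q^\times\in Q$ of the two-agent setup, defined as in Appendix~\ref{app:nec}. So some profile $\theta^N_*$ is more likely after $\sigma$ in $\mu$ than in $q^\times$. For the objective $\Phi=\one\{\sigma_1=\sigma,\ \theta^N_1=\theta^N_*\}$ we get $\Opt(q^\times)<\Opt$, and Theorem~\ref{thm:main} gives (ii). \qed

\section{Public types that depend on private information}

Following \cite{Cs21}, we let the public type depend only on public data. If it may depend on all earlier decisions and draws, then the formula $G=\min_{q\in Q}\Opt(q)$ still holds. The proof of the upper bound is unchanged. For the lower bound, mix $\pi$ with the uniformly random policy, giving the latter a weight $\eps>0$. Then $P^i=Q^i$, so Lemma~\ref{lem:decouple} is not needed, and the guarantees add up to at least $g-O(\eps)$.

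However, the supremum need not be attained. In Example~\ref{ex:bits}, let the planner be able to order an audit in the last round, which costs each agent $1$ and publishes both true bits. In every $q\in Q$, an audit would confirm both reports, so the reports have the true law. Hence $G=\Opt$. But a mechanism with exactly efficient strategies never audits, whichever of the four pairs of bits is fed to these strategies. The flipping attacks then bound its total guarantee by $\frac12-\delta$.

\end{document}
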